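\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\hu}{\hat u}
\newcommand{\D}{\mathcal D}
\newcommand{\Bry}{\mathrm{Bry}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Cylindrical singularities without symmetry]{Ricci flow from asymptotically cylindrical singularities without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a smooth Ricci flow out of a manifold with an end on which a sphere $S^q$, $q\ge2$, pinches off over a base of any dimension. If $u_0$ is the squared radius of the sphere and $v_0=|\nabla u_0|^2/u_0$, the initial metric may differ from a warped product by an arbitrary tensor of size $o(\sqrt{v_0})$. Carson's theorem required a doubly warped product over an interval and a difference of at most $\eps_0v_0$. We find the exact rate at which the curvature decreases, and show that the end is closed by the Bryant soliton times a Euclidean factor. A rotationally symmetric example shows that the construction fails for differences of size $O(\sqrt{v_0})$.
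\end{abstract}
\maketitle

\section{Introduction}
Shi's theorem \cite{Shi} starts Ricci flow from any complete metric of bounded curvature. The metric left behind by a local singularity is not of this kind. To continue the flow without surgery one has to solve $\partial_tg=-2\Rc$ from data whose curvature blows up along an end. We treat ends which are asymptotically cylindrical.

Angenent, Caputo and Knopf \cite{ACK} solved this problem for the rotationally symmetric neckpinch, and Carson solved it for degenerate neckpinches \cite{C14} and pinched discs \cite{C17}. The most general results we know of are in \cite{C}. Theorem 1.2 there gives a flow out of each \emph{model pinch}
\begin{equation}\label{mp}
g_{mp}=\frac{du^2}{uV_0(u)}+u\,g_{S^q}+W_0(u)\,g_F .
\end{equation}
Here $F$ is Einstein, $V_0\to0$ as $u\to0$, the $F$ factor outlives the sphere, and $\log V_0$, $\log W_0$ have bounded derivatives up to order $C^{2,\eta}$ in $\log u$. Theorem 1.4 of \cite{C} allows, under further conditions on $F$, a perturbation of size $\eps_0V_0$. Carson asks in \cite[\S1.7]{C} whether other bases are possible, whether this closeness is needed, and whether a flow comes out of the profile $u=(\log|s|)^{-2}$.

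We allow a general base, which takes in that profile, and we raise the size of the perturbation to $o(\sqrt{V_0})$.

\subsection{Pinches}
Fix $q\ge2$, $p\ge0$ and $\eta\in(0,1)$, and put $\mu=2(q-1)$. Let $(B^{p+1},g_B)$ be a Riemannian manifold and $u_0:B\to(0,u_1)$ a proper submersion with level set $\Sigma$. Set
\[
g_{wp}=g_B+u_0\,g_{S^q},\qquad v_0=|\nabla u_0|^2/u_0 .
\]
For initial data, $o$ and $O$ refer to the limit $u_0\to0$. We say that pointed manifolds \emph{converge} to a complete manifold $N$ if their metrics converge smoothly after pulling back by pointed local diffeomorphisms defined on an exhaustion of $N$. Thus collapsing is permitted.

\begin{definition}
The metric $g_{wp}$ is a \emph{pinch} if the following hold.
\begin{enumerate}
\item[(P1)] $v_0\to0$.
\item[(P2)] $|\nabla^ju_0|=o\big(u_0^{(1-j)/2}|\nabla u_0|\big)$ for each $j\ge2$.
\item[(P3)] There is $\Lambda\ge1$ such that, whenever $u_0(z_i)\to0$, a subsequence of $(B,u_0(z_i)^{-1}g_B,z_i)$ converges to a manifold $N$ which has a complete Ricci flow on $[0,1/\mu]$ with $|\Rm|\le\Lambda$.
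\end{enumerate}
\end{definition}

Condition (P2) says that $u_0$ is nearly affine at the scale of the sphere. Condition (P3) says that the base outlives the sphere. It holds with $N=\R^{p+1}$ if $|\nabla^j\Rm_B|=o(u_0^{-1-j/2})$ for all $j$.

For a symmetric two-tensor $h$, let $|h|_j$ and $|h|_{2,\eta}$ be its $C^j$ and $C^{2,\eta}$ norms on the unit ball about a point, after dividing $g_{wp}$ and $h$ by the value of $u_0$ there.

\begin{theorem}\label{main}
Let $(M,g_0)$ be a smooth Riemannian manifold with an end $B\times S^q$, such that for each small $c>0$ the set $M\setminus\{u_0<c\}$ is complete with bounded geometry. Suppose that on the end $g_0=g_{wp}+h_1+h_2$, where $g_{wp}$ is a pinch and
\[
|h_1|_j=o(\sqrt{v_0})\ \text{ for every }j,\qquad |h_2|_{2,\eta}=O(v_0).
\]
Let $\bar M$ be obtained by replacing the end with $D^{q+1}\times\Sigma$. Then there are a complete Ricci flow $g(t)$, $0<t\le T$, on $\bar M$ and an open embedding $\iota:M\to\bar M$ with the following properties as $t\searrow0$.
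\begin{enumerate}
\item[(a)] $\iota^*g(t)\to g_0$ in $C^\infty_{loc}(M)$, and $tR(x,t)\to\infty$ for each $x\notin\iota(M)$.
\item[(b)] Let $x_t$ maximize $R(\cdot,t)$. Then $|\Rm|(\cdot,t)\le CR(x_t,t)$, and there are $z_t\in B$ with
\[
u_0(z_t)=(1+o(1))\mu t,\qquad R(x_t,t)=(1+o(1))\frac{\mu^2}{|\nabla u_0|^2(z_t)} .
\]
\item[(c)] $(\bar M,R(x_t,t)g(t),x_t)$ converges to the product of the $(q+1)$-dimensional Bryant soliton with $\R^p$.
\end{enumerate}
\end{theorem}

The number $\sqrt{v_0}$ is the relative change of $u_0$ over one radius of the sphere. A perturbation of that size can therefore create necks, and this is a real obstruction.

\begin{theorem}\label{sharp}
For each $q\ge2$ there is a rotationally symmetric metric $g_0$ on the punctured sphere $S^{q+1}\setminus\{\mathrm{pt}\}$ with the following properties. Near the puncture $g_0=g_{wp}+h_1$, where $g_{wp}$ is a pinch and $|h_1|_j=O(\sqrt{v_0})$ for every $j$. No smooth Ricci flow $ds^2+ug_{S^q}$ on $S^{q+1}\times(0,T]$, with $u$ and $|\nabla u|^2/u$ bounded, converges to $g_0$ as in \textup{(a)} through an equivariant embedding.
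\end{theorem}

When Theorem \ref{main} is applied to rotationally symmetric data, our construction does produce a flow of the kind excluded here.

\subsection{Overview of the proofs}
As in \cite{ACK,C}, we cap off the end at a small scale, estimate the smooth flows uniformly, and take a limit. We use Carson's division into a \emph{productish} region and a \emph{tip} region.

The obstacle to large perturbations is that changing $u$ by a constant changes the time at which the sphere collapses. Relative to a fixed approximate solution such a perturbation grows like $1/u$, which limits it to size $v_0$. So we use no approximate solution. In Sections \ref{moll}--\ref{tip} we control warped products through two tensors which vanish on every Bryant soliton times $\R^p$, whatever its position and scale. Each is improved by a maximum principle in which the other enters quadratically.

For a general metric we take its average over $O(q+1)$ as the warped product. Section \ref{stab} shows that the remainder grows more slowly than $u^{-1/2}$, and that it feeds the unstable mode only through its square, of size $o(v_0)$. Sections \ref{constr} and \ref{nonex} prove Theorems \ref{main} and \ref{sharp}.

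\subsection{Some related existence results}
Flows through necks $\R\times S^{n-1}$ that start from smooth data are studied in \cite{BK,Has,BHZ}. Gianniotis and Schulze \cite{GS} start the flow from positively curved cones, Lavoyer \cite{La} from edge cones, and Hsiao \cite{Hs} from rotationally symmetric cone points. Adams \cite{Ad} gives two continuations of a quotient neckpinch. Bamler and Lai \cite{BL} compare cylindrical flows with a dominant linear mode to the Bryant soliton times a Euclidean factor. Condition (P2) is a dominant linear mode condition on initial data, but we do not use their results.

We borrow several ideas. Comparison with the Bryant profile in the coordinate $u$ is from \cite{ACK}. Weights built from the Anderson--Chow inequality \cite{AC} are used in \cite{BK} and \cite[\S5]{C}. The slower growth of non-invariant modes is central to Brendle's work \cite{Br}. The use of a solution of the heat equation to locate a neck also appears in Peachey's non-existence theorem \cite{Pe}.

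\subsection{Examples}
The following are pinches.
\begin{itemize}
\item $B$ is a collar of the boundary of any compact Riemannian manifold, and $u_0=s^{k}$. Here $s$ is the distance to the boundary and $k>2$ is a smooth function on the boundary.
\item $B$ is a punctured ball in $\R^{p+1}$, and $u_0=Q(x)/|\log|x||$ for a positive definite quadratic form $Q$. One may also take a positive homogeneous polynomial of degree at least four.
\item $B$ is a half-line and $u_0=(\log|s|)^{-2}$. This is the profile of \cite[\S1.7.2]{C}.
\end{itemize}

Now consider \eqref{mp} with $F$ closed, and suppose that $F$ is flat or $W_0\ge cu$. Every model pinch allowed in \cite[Theorem 1.4]{C} has one of these two properties. In the variable $\log u$, replace $\log V_0$ and $\log W_0$ by their first-order Taylor polynomials, patched together at scale $\sqrt{V_0}$. This changes $g_{mp}$ by $O(V_0)$ in $|\cdot|_{2,\eta}$. The result is a pinch, with $N$ Euclidean or of the form $\R\times(F,c'g_F)$. So Theorem \ref{main} covers Carson's perturbations, now with any constant in place of $\eps_0$. Part (b) becomes $\max R=(1+o(1))\mu/(tV_0(\mu t))$.

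\subsection{Sharpness and further questions}
Theorem \ref{sharp} rules out only symmetric evolutions, and we do not prove uniqueness. We assume that the sphere bundle on the end is trivial. We describe $\bar M\setminus\iota(M)$ by (a), without showing that it is a submanifold. We also do not recover the finer tip expansion in \cite[Theorem 1.2]{C}, or the case of that theorem in which $F$ is not flat and $\liminf W_0/u=0$.

\subsection{Notation and preliminaries}
We write $\square=\nabla_t-\Delta$, where $\nabla_t$ is the time derivative in an evolving orthonormal frame. Put $\Rm[h]_{ij}=R_{ikjl}h_{kl}$, and let $\Lambda_{\Rm}$ be the largest eigenvalue of this operator on symmetric two-tensors. Constants $c,C>0$ depend only on the pinch unless indicated, and $f\approx f'$ means $cf\le f'\le Cf$.

\emph{Invariant} means invariant under $O(q+1)$. An invariant metric is a warped product $g_B+ug_{S^q}$ away from the fixed set, which we call the \emph{tip}. Put $v=|\nabla u|^2/u$. The curvature consists of $\Rm_B$ and
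\[
K=-u^{-1/2}\nabla_B^2u^{1/2},\qquad L=(1-v/4)/u .
\]
Vectors tangent to $B$ are horizontal, and $e$ denotes a unit vertical vector. Let $\nu=\nabla u/|\nabla u|$, and let $P$ be the projection onto the horizontal vectors orthogonal to $\nu$. The evolution equations are in Appendix \ref{eqs}.

The Bryant soliton \cite{Bry} is $ds^2+U(s)g_{S^q}$. We normalize it by $U'\to1$ and write $v=V(u)$ on it. The function $V$ is smooth on $[0,\infty)$, with $V(0)=4$ and $V'<0$. At infinity it has an expansion $V(\sigma)=\sigma^{-1}+O(\sigma^{-2})$ which may be differentiated; see \cite[Appendix C]{ACK}. The scalar curvature has a strict maximum $\mu^2$ at the tip. We write $K_\Bry$, $L_\Bry$, $\Lambda_\Bry$ for the curvatures and the eigenvalue above, as functions of $u$.

We use four standard results.
\begin{itemize}
\item Shi's local derivative estimates. They hold up to the initial time if the initial curvature has bounded derivatives \cite[\S3.6]{MT}.
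\item Pseudolocality \cite[\S10]{P}: bounded geometry on an initial ball bounds the curvature on a smaller ball for a definite time.
\item Uniqueness of complete flows of bounded curvature \cite{CZ}.
\item Hamilton's compactness theorem \cite{Ha}.
\end{itemize}
Interior parabolic estimates are applied after pulling back by the exponential map, so they need no injectivity radius bound.

\section{Mollified metrics}\label{moll}
In this section and the next two we consider only the pinch $g_{wp}$.

\subsection{Capping off the pinch}
Fix $u_2<u_1$. For small $m$, take $\{m\le u_0\le u_2\}\times S^q$, collapse the spheres over $\Sigma_m=\{u_0=m\}$, and attach a fixed invariant cap along $u_0=u_2$. We keep $u_0$ as a time-independent label on this closed manifold. A set such as $\{u_0\ge c\}$ includes everything beyond the end.

The flow of $\nabla u_0/|\nabla u_0|$ gives coordinates $(y,s)\in\Sigma_m\times[0,3\sqrt m]$. Put $\alpha_0=|\nabla u_0|^2$. By (P2) and (P3), in every $C^j$ norm at scale $\sqrt m$,
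\begin{gather*}
g_B=ds^2+g_{\Sigma_m}+o(1),\qquad \alpha_0(y,s)=(1+o(1))\alpha_0(y,0),\\
u_0-m=(1+o(1))\,s\sqrt{\alpha_0(y,0)} .
\end{gather*}
Cut off the three error terms over $\sqrt m\le s\le2\sqrt m$, so that they vanish for $s\le\sqrt m$. Call the modified objects $g_B$, $\alpha$ and $\ell$. For $s\ge2\sqrt m$ and beyond, $\alpha=\alpha_0$ and $\ell=u_0-m$. Let $\chi$ be a cutoff equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$, and set
\[
u=\ell+\chi(s/\sqrt m)\big(\alpha\,U(\ell/\alpha)-\ell\big).
\]
Near $u_0=u_2$ we cut off the shift by $m$, and we extend $\alpha$ to the cap as a fixed positive invariant function.

Let $\bar g_m(t)$ be the Ricci flow equal to $g_B+ug_{S^q}$ at time $t_m=m/\mu$. It is invariant. Extend $\alpha$ in time by $\square\log\alpha=0$, and put
\[
\hu=u+\mu t,\qquad \sigma=u/\alpha,\qquad r^2=u+\alpha,\qquad \varrho=r^2/\hu .
\]
The curvature scale will be $r$. As long as $v,L>0$, define smooth functions $\beta$ and $b$ by
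\[
v=V(e^{-\beta}\sigma),\qquad b=\beta+\log\alpha .
\]
Finally let $\D=\Rm(P\cdot,\cdot,P\cdot,\cdot)$. This tensor contains all of $\Rm_B$ and $K(P\cdot,P\cdot)$. On any scaling of the Bryant soliton times $\R^p$, both $\D$ and $\nabla b$ vanish.

\begin{lemma}\label{init}
At time $t_m$ the following hold as $u_0\to0$, uniformly in $m$.
\begin{enumerate}
\item[(i)] $\hu=(1+o(1))u_0$, $\alpha=(1+o(1))\alpha_0$ and $\beta=o(1)$. Also $\hu|\Rm_B|\le\Lambda+o(1)$, $|\nabla^j\Rm|\le C_jr^{-2-j}$, and $|\nabla^j\log\alpha|=o(\hu^{-1/2}r^{1-j})$ for $j\ge1$.
\item[(ii)] Where $\sigma\ge1$, we have $|K|\le C\alpha u^{-2}+o(\alpha^{1/2}\hu^{-1/2}u^{-1})$.
\item[(iii)] Where $\sigma$ stays bounded, $\alpha^{-1}\bar g_m$ converges equivariantly to the Bryant soliton times $\R^p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\xi=\ell/\alpha$. On $s\le3\sqrt m$ we have $u\le C\sqrt{\alpha m}=o(m)$. Outside $\{s<\sqrt m/2\}$ we have $\xi\ge cv_0^{-1/2}\to\infty$.

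Where $\xi$ stays bounded, the metric is therefore $ds^2+g_{\Sigma_m}+\alpha U(s/\sqrt\alpha)g_{S^q}$. It is smooth at $s=0$, and $g_{\Sigma_m}$ and $\log\alpha$ vary only on the scale $\sqrt m\gg\sqrt\alpha$. This gives (iii), and (i) at such points.

From $U'^2=UV(U)$ we get $U=\xi+O(\log\xi)$, $U'=1+O(\xi^{-1})$, and $U^{(j)}=O(\xi^{-j})$ for $j\ge2$. Differentiating the definition of $u$ gives, for $\xi\ge c$,
\begin{gather*}
\sigma=(1+o(1))U(\xi),\qquad |\nabla u|^2=(1+o(1))\alpha U'(\xi)^2,\\
|\nabla_B^ju|\le C_j\alpha^{1+j/2}u^{-j}+o(\alpha^{1/2}\hu^{(1-j)/2})\qquad(j\ge2).
\end{gather*}
Together with (P2) and (P3), these give the remaining claims.
\end{proof}

\subsection{Controlled flows}
The constants $\lambda,A,\theta,\sigma_1$ below depend only on the pinch and are chosen in Lemma \ref{prish}. For small $\eps$ and $u_*$ put
\[
\delta=\eps^{10},\qquad \sigma_2=\eps^{-3},\qquad \Omega=\{u_0\le u_*\}.
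\]
The \emph{productish region} is the part of $\Omega$ where $\sigma\ge\sigma_1$. The \emph{tip region} is the part where $\sigma\le\sigma_2$. Define
\begin{align*}
K^+&=e^{\lambda t/\hu}\big(\delta\alpha^{1/2}\hu^{-1/4}u^{-5/4}+A\alpha u^{-2}\big),\\
R^+&=\frac\Lambda\hu\max\Big(2,\,3-\frac u{\theta\hu}\Big)+A\alpha u^{-2}.
\end{align*}

\begin{definition}
The flow $\bar g_m$ is \emph{controlled} if the following hold in $\Omega$.
\begin{enumerate}
\item[(C1)] $\alpha\le\delta^2\hu$, $|\nabla\log\alpha|\le\delta\hu^{-1/2}$ and $|\nabla^2\log\alpha|\le r^{-2}$.
\item[(C2)] $\beta$ is defined and $|\beta|\le\eps$.
\item[(C3)] $|K|\le K^+$ and $|\Rm_B|\le R^+$ in the productish region.
\item[(C4)] $r^2v^{-1/2}|\D|+r|\nabla b|\le\eps$ in the tip region.
\end{enumerate}
\end{definition}

\begin{lemma}\label{control}
If $\eps$ is small, and $u_*$ is small depending on $\eps$, there is $T>0$ such that for all small $m$ the flow $\bar g_m$ exists and is controlled on $[t_m,T]$.
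\end{lemma}

The proof ends in Section \ref{tip}. By Lemma \ref{init} the conditions hold strictly at time $t_m$. At that time $|\beta|\le\delta$, and the left side of (C4) is at most $\delta$. By pseudolocality the flow has uniform derivative bounds on $\{u_0\ge u_*/4\}$ for a short time. Lemma \ref{alpha} gives the same for $\log\alpha$ on $\{u_0\ge u_*/3\}$. So for small $T$ the initial estimates persist on $\Omega\cap\{u_0\ge u_*/2\}$, and $\sigma>4\sigma_2$ there.

We therefore assume that the flow is controlled on $[t_m,T']$ with $T'\le T$, and prove that all the inequalities are strict on $\{u_0\le u_*/2\}$. Control bounds the curvature, so this suffices.

We first record what control implies. By (C2), $v\approx(1+\sigma)^{-1}$ and $|\nabla u|^2\le C\alpha$. By (C3) and \eqref{Knu}, in the productish region
\begin{equation}\label{pr}
\begin{gathered}
r^2|K|\le C(\delta v^{1/2}\varrho^{1/4}+v),\qquad r^2|\Rm_B|\le C(\varrho+v),\\
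r|\nabla b|\le C(\delta\varrho^{1/4}+v^{1/2}).
\end{gathered}
\end{equation}
Write $\Rm=\Rm^0+\Rm^1$, where $\Rm^0$ is the restriction of $\Rm$ to $\ker P$. By (C2), (C4), \eqref{dP} and \eqref{Knu}, in the tip region
\begin{equation}\label{tp}
\begin{gathered}
|\Rm^1|\le C\eps v^{1/2}r^{-2},\qquad |\nabla P|\le C\eps r^{-1},\\
|K(\nu,\nu)-\alpha^{-1}K_\Bry(\sigma)|+|L-\alpha^{-1}L_\Bry(\sigma)|\le C\eps r^{-2}.
\end{gathered}
\end{equation}

Thus $|\Rm|\le Cr^{-2}$ in $\Omega$. With (C1), it follows that $r,\hu,\alpha,v$ change by bounded factors on parabolic balls of radius $cr$. Shi's estimates and interior estimates for the heat equation now give
\begin{equation}\label{shi}
|\nabla^j\Rm|\le C_jr^{-2-j},\qquad |\nabla^j\log\alpha|\le C_j\delta\varrho^{1/2}r^{-j}\quad(j\ge1).
\end{equation}
We need the second estimate for finitely many $j$ only. It makes the last inequality of (C1) strict.

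\begin{lemma}\label{alpha}
We have $|\nabla\log\alpha|^2\le C\delta^4/\hu$ in $\Omega$, and $|\nabla\log\alpha|\le C(u_*)$ outside $\Omega$.
\end{lemma}
\begin{proof}
Let $\tilde u$ be a smooth nondecreasing function of $\hu$ which equals $\hu$ for $\hu\le u_*/8$ and is constant for $\hu\ge u_*/4$. Extend it outside $\Omega$ by this constant. Since $\square\hu=-v\le0$ and $|\nabla\hu|^2\le C\delta^2\hu$, we have $\square\tilde u^{-k}\ge-C\delta^2\tilde u^{-k-1}$ for $k=1,2$. Also $t\le C\tilde u$. Hence $\Psi=\tilde u^{-1}+t\tilde u^{-2}$ satisfies $\square\Psi\ge0$. Bochner's formula gives $\square|\nabla\log\alpha|^2\le0$. For small $u_*$ the inequality $|\nabla\log\alpha|^2\le\delta^4\Psi$ holds initially on the whole manifold, so it persists.
\end{proof}

Most of our barriers have the following form.

\begin{lemma}\label{weights}
Let $W=e^{\lambda't/\hu}\hu^i\alpha^jG(\sigma)$, where $\lambda',i,j$ are constants, $G>0$, and $(1+\sigma)|G'|+(1+\sigma)^2|G''|\le CG$ on the range considered. Then
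\[
\frac{\square W}{W}=-\frac{(\mu+v)G'+\sigma vG''}{\alpha G}+\frac{\lambda'}{\hu}+O(\delta\varrho^{1/2}r^{-2}).
\]
For $\sigma\ge1$ the first term is $\big(-\mu\sigma G'/G+O(v)\big)/u$.
\end{lemma}
\begin{proof}
Apply the chain rule, using $\square u=-\mu-v$, $\square\hu=-v$, $\square\log\alpha=0$ and $\mu t\le\hu$. Some terms not displayed are $O(v/\hu)$. Each of the others is a product of two logarithmic gradients, one of size $O(1/r)$ and one equal to $\nabla\log\alpha$ or $\nabla\log\hu$. The latter two are $O(\delta\hu^{-1/2})$. Finally $v/\hu=v\varrho r^{-2}$ and $v\varrho\le C\delta^2$.
\end{proof}

\section{Control in the productish region}
We begin by relating $\alpha$ to the initial data.

\begin{lemma}\label{world}
For each $(x,t)$ with $x\in\Omega$ there is $z\in B$, with $u_0(z)\le u_*$, such that
\[
\hu(x,t)=(1+O(\eps))\,u_0(z),\qquad \alpha(x,t)=(1+O(\eps))\,|\nabla u_0|^2(z).
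\]
If $\sigma(x,t)\ge\sigma_2$, then $\sigma\ge\sigma_2$ at $x$ at all earlier times, and $z$ is the projection of $x$.
\end{lemma}
\begin{proof}
Where $\sigma\ge\sigma_2$, equations \eqref{ueq}, \eqref{pr} and \eqref{shi} give
\[
\partial_tu=-\mu+O(\eps),\qquad |\partial_t\log\alpha|\le C\delta(u\hu)^{-1/2}.
\]
So $\sigma$ decreases in time. Integrate back to $t_m$, using $\mu t\le\hu$ and $\int(u\hu)^{-1/2}dt\le C$, and apply Lemma \ref{init}.

Where $\sigma<\sigma_2$ we have $\partial_\nu\sigma\ge c\alpha^{-1/2}\min(1,\sqrt\sigma)$. Following $\nu$, we reach $\sigma=\sigma_2$ within distance $C\sigma_2\sqrt\alpha$. On the way $\log\alpha$ and $\log\hu$ change by at most $C\sigma_2\delta^2$.
\end{proof}

Hence $\alpha/\hu\le2\sup_\Omega v_0$. With Lemma \ref{alpha} and \eqref{shi}, this makes (C1) strict for small $u_*$.

\begin{lemma}\label{layer}
For fixed $\theta>0$ and small $\eps$ and $u_*$, we have $\hu|\Rm_B|<2\Lambda$ wherever $u\ge\theta\hu$.
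\end{lemma}
\begin{proof}
Otherwise take counterexamples $(x_i,t_i)$ with $\eps,u_*\to0$, and rescale by $u_0(x_i)^{-1}$. We have $\sigma(x_i,t_i)\ge\theta\delta^{-2}$, so Lemma \ref{world} gives $\hu(x_i,t_i)\to1$.

On any initial ball of bounded radius about $x_i$ we have $u_0\to1$. The estimates in the proof of Lemma \ref{world} then give $\hu\to1$ and $u\ge\theta/2$ on this ball up to time $t_i$. So the curvature is bounded there, and the initial base metric is the unmodified one.

By (P3) and \eqref{shi}, a subsequence converges to a complete flow of bounded curvature on $N\times S^q$. It starts from a product metric and lasts for time at most $1/\mu$. By uniqueness it is the product flow. Thus $\limsup\hu|\Rm_B|\le\Lambda$ at $(x_i,t_i)$, a contradiction.
\end{proof}

\begin{lemma}\label{prish}
The constants $\lambda,A,\theta,\sigma_1$ can be chosen so that \textup{(C3)} is strict.
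\end{lemma}
\begin{proof}
Let $C_0$ denote constants independent of these four. We take $\sigma_1$ large depending on $A$ and $\lambda$, and then $\eps$ small. By (C3) and \eqref{Keq}, in the productish region
\[
\square|K|\le\Big(\frac{9\mu}{8u}+\frac{C_0}\hu\Big)|K|+C_0\alpha u^{-3},\qquad
\square|\Rm_B|\le C_0\hu^{-2}+C_0\alpha u^{-3}.
\]
Lemma \ref{weights} gives
\[
\square K^+\ge\Big(\frac{19\mu}{16u}+\frac\lambda\hu\Big)K^+ .
\]
So $K^+$ is a strict supersolution if $\lambda\ge C_0$ and $A\mu>16C_0$.

Next, $\square\hu^{-1}=O(v)\hu^{-2}$ and $\square(-u\hu^{-2})=(\mu+O(v))\hu^{-2}$. Where $u<\theta\hu$ this gives
\[
\square R^+\ge\frac{\Lambda\mu}{2\theta}\hu^{-2}+A\mu\alpha u^{-3}.
\]
So $R^+$ is a strict supersolution there if $\theta$ is small. Where $u\ge\theta\hu$ we use Lemma \ref{layer}.

On $\sigma=\sigma_1$, estimate \eqref{tp} gives $|K|+|\Rm_B|\le C_0\alpha u^{-2}+C_0\eps u^{-1}<A\alpha u^{-2}$ for large $A$ and small $\eps$. The inequalities are also strict initially and on $\{u_0\ge u_*/2\}$. The maximum principle finishes the proof.
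\end{proof}

\section{Control in the tip region}\label{tip}
It remains to improve (C2) and (C4). On $\sigma_2\le\sigma\le4\sigma_2$ we have $v\approx\eps^3$ and $\varrho\le C\eps^{17}$. So \eqref{pr} gives
\begin{equation}\label{overlap}
r^2v^{-1/2}|\D|+r|\nabla b|\le C\eps^{3/2}\qquad\text{for }\sigma_2\le\sigma\le4\sigma_2 .
\end{equation}

\subsection{The profile}
\begin{lemma}\label{beta}
We have $|\beta|\le C\eps^{3/2}$ in $\Omega$.
\end{lemma}
\begin{proof}
Let $\mathcal Pf=\square f-2y\nabla^2f(e,e)$, with $y$ as in \eqref{beq}. This operator obeys the maximum principle on invariant functions. Off the tip its last term has first order, and on the tip $y=1$.

By \eqref{beq} and $\square\log\alpha=0$,
\[
|\mathcal P\beta|\le C\big(|\nabla^2\log\alpha|+|\nabla b|^2+r^2v^{-1}|K(P\cdot,P\cdot)|^2\big).
\]
Use \eqref{shi} for the first term, and the better of \eqref{pr} and (C4) for the others. We get
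\[
r^2|\mathcal P\beta|\le C\big(\delta\varrho^{1/2}+\min(\eps^2,v)\big)\le C\big(\delta\varrho^{1/2}+\eps^{3/2}v^{1/4}\big).
\]

Let $G$ be given by Lemma \ref{ode} with $\gamma=\frac14$ and $k=\mu+V+yV$. We have
\[
2\nabla^2G(e,e)=\alpha^{-1}vG'-2\sigma G'\,\nabla^2\log\alpha(e,e).
\]
So Lemma \ref{weights}, (C2) and \eqref{shi} give $r^2\mathcal PG\ge cv^{1/4}$. The same computation for $\varrho^{1/2}=(\alpha/\hu)^{1/2}(1+\sigma)^{1/2}$ gives
\[
r^2\mathcal P(-\varrho^{1/2})\ge\varrho^{1/2}\big(\tfrac\mu2-Cv-C\delta\big)\ge\tfrac\mu4\varrho^{1/2}-C\delta v^{1/2}.
\]
Thus for a large constant $C'$ the function
\[
\beta^+=\eps^{3/2}\big(C'G(\sigma)+2-\varrho^{1/2}\big)
\]
satisfies $\mathcal P\beta^+>|\mathcal P\beta|$. Since $\beta^+\ge\frac12\eps^{3/2}$, it exceeds $|\beta|$ initially and on $\{u_0\ge u_*/2\}$. Hence $|\beta|\le\beta^+$.
\end{proof}

\subsection{Regularity}
The next lemma needs constants which do not deteriorate as $\sigma_2\to\infty$.

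\begin{lemma}\label{reg}
Let $(x,t)$ be in the tip region. Rescale so that $r(x,t)=1$, and put $\varsigma=v^{1/2}(x,t)$. On a ball of radius $c$ about $x$, the tensors
\[
\nabla P,\qquad \nabla b,\qquad \varsigma^{-1}\Rm^1,\qquad \varsigma^{-1}\nabla u
\]
and their derivatives are bounded independently of $\eps$. The first three are $O(\eps)$, and their derivatives of order at most three are $O(\eps^{3/4})$. Also $|\nabla_tP|\le C\eps^{3/4}$.
\end{lemma}
\begin{proof}
By (C4) and \eqref{overlap}, the first three tensors are $O(\eps)$ on a parabolic ball, and $|K|+|\Rm_B|\le C\varsigma$ there. If the parabolic ball reaches time $t_m$, Lemma \ref{init}(iii) supplies the initial bounds needed below.

Suppose first that $\sigma\ge c$, so that $u\approx1$. By \eqref{ueq} and \eqref{shi}, all derivatives of $\log u$ are bounded. The form $d\log u$ has size $O(\varsigma)$ and solves the linear equation $\square\,d\log u=\mu u^{-1}d\log u$. So all its derivatives are $O(\varsigma)$. This bounds the derivatives of $K/\varsigma$, $\nu$, $P$ and $\log v$, and hence those of $b$. By \eqref{full}, $\Rm_B$ solves a linear heat equation with bounded coefficients and a source of size $O(\varsigma)$ in every $C^j$ norm. So its derivatives are $O(\varsigma)$ as well.

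Near the tip $\varsigma\approx1$. The tip is totally geodesic, so the metric has bounded derivatives in normal exponential coordinates $(y,w)\in\R^p\times\R^{q+1}$. By invariance $u=|w|^2f(y,|w|^2)$, where $f$ has bounded derivatives and $f(y,0)=1$. Thus $L$ has bounded derivatives. So does $b$, because $L\ge c$ and $e^{-b}/L$ is a smooth positive function of $v$. The range of $P$ is spanned by the smooth vector fields
\[
\partial_{y^a}-\frac{\partial_{y^a}u}{w\cdot\partial_wu}\,w\cdot\partial_w ,
\]
so $P$ has bounded derivatives too.

The $O(\eps^{3/4})$ bounds now follow by interpolation. For the time derivative, $P\nabla u=0$ and $\square\nabla u=-\nabla v$ give
\[
Y:=P\nabla_t\nabla u=-2\nabla_kP\,\nabla_k\nabla u-(\Delta P)\nabla u-P\nabla v .
\]
Here $P\nabla v=-\Phi'P\nabla b$, in the notation of Appendix \ref{eqs}. So $|Y|+|\nabla Y|\le C\eps^{3/4}\varsigma$. As $Y$ vanishes on the tip, it follows that $|Y|\le C\eps^{3/4}|\nabla u|$. Since $\nabla_t$ preserves the horizontal space, $|\nabla_tP|\le C|Y|/|\nabla u|$.
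\end{proof}

\subsection{The flat directions}
\begin{lemma}\label{defect}
We have $|\D|\le C\eps^{3/2}v^{1/2}r^{-2}$ in the tip region.
\end{lemma}
\begin{proof}
Rescale as in Lemma \ref{reg}, and let the indices $a,b$ lie in the range of $P$. In \eqref{rm}, evaluated on $(a,i,b,j)$, the first and third terms are quadratic in $\Rm^1$. Hence
\[
(\square\Rm)_{aibj}=2R^0_{ikjl}\D_{akbl}+O(\eps^2\varsigma^2).
\]
For fixed $a,b$, the restriction of $\D_{akbl}$ to $\ker P$ is invariant, so it is symmetric in $k,l$. The pairing of the linear term with $\D$ is therefore at most $2\Lambda_{\Rm^0}|\D|^2$.

Differentiating the two projections in $\D$ produces terms of the forms
\[
\Rm(\square P,\cdot,P,\cdot),\qquad (\nabla\Rm)(\nabla P,\cdot,P,\cdot),\qquad \Rm(\nabla P,\cdot,\nabla P,\cdot).
\]
Inserting $P$ in a slot of $\Rm$ replaces $\Rm$ by $\Rm^1$. So the first is $O(\eps^{7/4}\varsigma)$. The tensor $\nabla P$ takes horizontal values, so the third involves only $K$ and $\Rm_B$ and is $O(\eps^2\varsigma)$. By the product rule the second is $O(|\nabla\Rm^1||\nabla P|)$ plus terms of the first and third sizes. Undoing the scaling and using \eqref{tp},
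\[
\square|\D|\le\big(2\alpha^{-1}\Lambda_\Bry(\sigma)+C\eps r^{-2}\big)|\D|+C\eps^{3/2}v^{1/2}r^{-4}.
\]

Let $G$ be the function of Lemma \ref{super}, and put $W=\alpha^{-1}G(\sigma)\approx v^{1/2}r^{-2}$. By Lemma \ref{weights} and (C2),
\[
\square W\ge\big(2\alpha^{-1}\Lambda_\Bry(\sigma)+cr^{-2}\big)W .
\]
So $C'\eps^{3/2}W$ is a strict supersolution for large $C'$. It exceeds $|\D|$ initially, and on $\sigma=\sigma_2$ by \eqref{overlap}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{control}]
We have already improved (C1) and (C3), and Lemma \ref{beta} improves (C2). In the tip region, interpolating between Lemma \ref{beta} and the $C^6$ bound of Lemma \ref{reg} gives $r|\nabla\beta|\le C\eps^{5/4}$. With (C1) and Lemma \ref{defect}, the left side of (C4) is at most $C\eps^{5/4}<\eps$.
\end{proof}

\section{Local stability}\label{stab}
Let $\bar g_m$ be controlled, and let $\bar g_m+h$ solve Ricci--DeTurck flow with background $\bar g_m$. Then
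\[
\square h=2\Rm[h]+Q(h),\qquad Q(h)=h*\nabla^2h+\nabla h*\nabla h+\Rm*h*h,
\]
with coefficients depending smoothly on $h$; see \cite[Appendix D]{C}. Let $h^\circ$ be the average of $h$ over $O(q+1)$, and let $h^\perp=h-h^\circ$. Averaging commutes with the linear part of the equation.

Write $\|h\|$ for the scale-invariant parabolic $C^{2,\eta}$ norm on a backward parabolic ball of radius $cr$, maximized over the orbit of its center. Put
\[
w^\circ=v,\qquad w^\perp=v^{1/2}\varrho^{1/(2\mu)} .
\]

\begin{lemma}\label{stable}
There is $A'$ such that the following holds for small $\eps$. If
\[
\|h^\circ\|\le\eps w^\circ,\qquad \|h^\perp\|\le\eps w^\perp
\]
at time $t_m$ and on $\Omega\cap\{u_0\ge u_*/2\}$, then these inequalities hold throughout $\Omega$ with $A'\eps$ in place of $\eps$.
\end{lemma}
\begin{proof}
We assume the conclusion up to some time and show that it is strict.

\emph{Step 1: the differential inequalities.} Since $Q(h^\circ)$ is invariant, the non-invariant part $Q^\perp$ of $Q(h)$ is controlled by $Q(h)-Q(h^\circ)$. So, in the $C^\eta$ norm at scale $r$,
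\begin{equation}\label{src}
r^2|Q|\le C(A'\eps)^2(v^2+v\varrho^{1/\mu}),\qquad r^2|Q^\perp|\le C(A'\eps)^2w^\perp .
\end{equation}
Let $[\,\cdot\,]$ denote the root mean square over an orbit. Everywhere,
\[
\square|h^\circ|\le2\Lambda_{\Rm}|h^\circ|+[Q],\qquad \square[h^\perp]\le2\Lambda_{\Rm}[h^\perp]+[Q^\perp].
\]
By \eqref{pr} and \eqref{tp}, both of the following bounds hold in $\Omega$:
\begin{equation}\label{pot}
2\Lambda_{\Rm}\le\frac{2\Lambda_\Bry(\sigma)}\alpha+\frac{C\eps}{r^2}+\frac C\hu,\qquad
2\Lambda_{\Rm}\le\frac{\mu+Cv^{1/2}}{r^2}+\frac C\hu .
\end{equation}

For $h^\perp$ we can do better in the productish region. Let $\tau$ be its vertical trace divided by $\sqrt q$. Then $|\tau|\le|h^\perp|$ and
\[
2\ip{\Rm[h^\perp]}{h^\perp}\le\mu u^{-1}\tau^2+C(|K|+|\Rm_B|)|h^\perp|^2 .
\]
The function $\tau$ has mean zero on each orbit, and the orbit is a round sphere with first eigenvalue $q/u$. The vertical projection has derivative $O(\sqrt{v/u})$. So the vertical derivatives of $h^\perp$ satisfy
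\[
[\nabla^{vert}h^\perp]^2\ge u^{-1}\big(q[\tau]^2-Cv^{1/2}[h^\perp]^2\big).
\]
The gradient of $[h^\perp]$ is bounded by the horizontal derivatives alone. As $\mu-q=q-2\ge0$, we obtain
\begin{equation}\label{perp}
\square[h^\perp]\le\Big(\frac{q-2+Cv^{1/2}}u+\frac C\hu\Big)[h^\perp]+[Q^\perp].
\end{equation}

\emph{Step 2: the barriers.} Let $E=e^{\lambda't/\hu}$, with $\lambda'$ larger than the coefficients of $1/\hu$ in \eqref{pot} and \eqref{perp}. Let $G$ be the function of Lemma \ref{super}. By Lemma \ref{weights} and the first bound in \eqref{pot},
\begin{equation}\label{strict}
(\square-2\Lambda_{\Rm})W\ge cr^{-2}W\qquad\text{for }W=E\,(\alpha/\hu)^jG(\sigma),\quad 0\le j\le1 .
\end{equation}

Put $\gamma=\frac12-\frac1{2\mu}$, so that $\gamma\mu=q-\frac32$. Choose a smooth function $\Theta$ which equals $1$ on $[0,1]$, is a multiple of $x^{3/2-\gamma}$ for $x\ge2$, and satisfies $0\le x\Theta'/\Theta\le\frac32-\gamma$. For a large constant $\sigma_0$ set
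\[
W^\perp=E\,(\alpha/\hu)^{1/(2\mu)}G(\sigma)\Theta(\sigma/\sigma_0)\approx w^\perp .
\]
Where $\sigma\le\sigma_0$ this satisfies \eqref{strict}. Where $\sigma\ge\sigma_0$, Lemma \ref{weights} gives
\[
\square W^\perp\ge\Big(\frac{q-7/4}u+\frac{\lambda'}\hu\Big)W^\perp ,
\]
which beats \eqref{perp}. In both cases the margin is at least $cr^{-2}W^\perp$.

For $h^\circ$ put $H=(2-\varrho^{1/\mu})/(1+\sigma)\approx v$. Apply Lemma \ref{weights} to the two terms of $EH$ and use the second bound in \eqref{pot}. Since $\varrho^{1/2}\le C\varrho^{1/\mu}$, this gives
\[
r^2(\square-2\Lambda_{\Rm})(EH)\ge cv\varrho^{1/\mu}-Cv^{3/2}.
\]
For a small constant $\kappa$, the function $W^\circ=E(G+\kappa H)\approx w^\circ$ therefore satisfies
\[
r^2(\square-2\Lambda_{\Rm})W^\circ\ge c(v^{3/2}+v\varrho^{1/\mu}).
\]

\emph{Step 3: closing the estimate.} If $A'^2\eps\le1$, these margins absorb \eqref{src}. The maximum principle gives $|h^\circ|\le C\eps w^\circ$ and $[h^\perp]\le C\eps w^\perp$, with $C$ independent of $A'$.

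Each orbit is a round sphere of radius at most $r$. So for any $\kappa'>0$ we have $|h^\perp|\le\kappa'\|h^\perp\|+C(\kappa')[h^\perp]$. Schauder estimates and \eqref{src} now give
\[
\|h^\circ\|\le C\eps w^\circ,\qquad \|h^\perp\|\le C\big(\kappa'A'+C(\kappa')\big)\eps w^\perp .
\]
Choose $\kappa'$ small, and then $A'$ large.
\end{proof}

\section{Constructing the forward evolution}\label{constr}
\begin{proof}[Proof of Theorem \ref{main}]
\emph{Choosing the pinch.} Mollify $h_2$ at scale $\sqrt{u_0}/|\log v_0|$. The mollified tensor is $o(\sqrt{v_0})$ in every $|\cdot|_j$, and we add it to $h_1$. The remainder is $o(v_0)$ in $|\cdot|_{2,\eta/2}$. We rename $\eta/2$ as $\eta$.

Next add $h_1^\circ$ to $g_{wp}$. The sum is invariant, so it is a warped product. Its base metric is $g_B+o(1)$, and its warping function is $u_0(1+f)$ with $|f|_j=o(\sqrt{v_0})$. Thus
\[
|\nabla^j(u_0f)|=o\big(u_0^{(1-j)/2}|\nabla u_0|\big)\qquad(j\ge0).
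\]
After shrinking the end, the sum is again a pinch, and $u_0$ and $|\nabla u_0|$ have changed by factors $1+o(1)$. So we may assume that $g_0=g_{wp}+h_0$ with
\begin{equation}\label{h0}
|h_0^\circ|_{2,\eta}=o(v_0),\qquad |h_0^\perp|_{2,\eta}=o(\sqrt{v_0}).
\end{equation}

\emph{The mollified flows.} Remove $\{u_0<m\}$ from $M$ and collapse the spheres over $\Sigma_m$. The result is diffeomorphic to $\bar M$. Fix a small $u_\dagger$. Let $\chi$ be a cutoff in $u_0$ equal to $1$ for $u_0\le u_\dagger$ and to $0$ for $u_0\ge2u_\dagger$. Let $\chi_m$ be a cutoff equal to $0$ for $u_0\le2m$ and to $1$ for $u_0\ge3m$. Solve Ricci--DeTurck flow with background
\[
g_{bg}(t)=\chi\,\bar g_m(t)+(1-\chi)g_0
\]
and initial perturbation $h(t_m)=\chi\chi_mh_0$. The initial metrics converge to $g_0$ in $C^\infty_{loc}(M)$.

Fix a small $\eps$, and take $u_*\le u_\dagger$ small. On the support of $\chi_m$ in $\Omega$ we initially have $v\approx v_0$ and $\varrho\approx1$. By \eqref{h0}, the initial hypothesis of Lemma \ref{stable} holds with room to spare.

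On $\{u_0\ge u_*/4\}$ the background has uniformly bounded geometry. As long as $|h|$ is below a dimensional constant, the local estimates for Ricci--DeTurck flow \cite{Shi,Si} bound all derivatives of $h$ on $\{u_0\ge u_*/3\}$, up to the initial time. So $h$ changes there by $O(T)$ in $C^4$. For small $T$ this keeps $h$ small outside $\Omega$ and preserves the boundary hypothesis of Lemma \ref{stable}. That lemma keeps $h$ small in $\Omega$.

Thus the flow exists up to a time $T$ independent of $m$, and
\begin{equation}\label{hsmall}
\|h\|\le C\eps v^{1/2}\qquad\text{in }\Omega .
\end{equation}
The flows just defined do not depend on $\eps$. Repeating the argument shows that they are controlled and satisfy \eqref{hsmall} for every smaller $\eps$, once $u_*$, $T$ and $m$ are decreased.

\emph{The limit.} Pull back by the DeTurck diffeomorphisms, starting from the identity, to get Ricci flows $g_m(t)$. For $t\ge t_0>0$ we have $\hu\ge\mu t_0$, so Lemma \ref{world} and the properness of $u_0$ give $\alpha\ge c(t_0)$. Hence the curvature is bounded uniformly in $m$ for $t\ge t_0$. So is the diameter of $\Omega$, because $|\nabla u|^2\ge cu\alpha/(u+\alpha)$. On each compact subset of $M$, pseudolocality and Shi's estimates extend the bounds down to time $t_m$.

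By Hamilton's theorem a subsequence converges to a complete Ricci flow $g(t)$, $0<t\le T$. By the diameter bound, the limit manifold is diffeomorphic to $\bar M$. The inclusions of the sets $\{u_0\ge c\}$ converge to an open embedding $\iota$, and $\iota^*g(t)\to g_0$ in $C^\infty_{loc}(M)$.

\emph{The rest of \textup{(a)}.} A point fixed for $g_m$ moves relative to $\bar g_m$ with speed at most $C|\nabla h|\le C\eps v^{1/2}/r$. This does not affect the two estimates in the proof of Lemma \ref{world}. So a point which is outside the tip region at a small time $t$ started in $\{u_0\ge\mu t/2\}$.

Consequently any $x\notin\iota(M)$ is, at each small time, a limit of points of the tip regions. There $R\ge cr^{-2}$ by \eqref{tp} and \eqref{hsmall}, and $r^2\le C\sigma_2\delta^2t$. Thus $tR(x,t)\ge c\eps^{-17}$ for small $t$, and $\eps$ is arbitrary.

\emph{Parts \textup{(b)} and \textup{(c)}.} Consider points where $\sigma$ is bounded, rescale by $\alpha^{-1}$, and let $\eps\to0$. Then $\Rm_B$, $\nabla P$, $\beta$, $\nabla\log\alpha$ and $h$ tend to zero, and all derivatives of the curvature are bounded. In normal exponential coordinates about the tip, the limit base is a flat half-space and $\sigma$ solves $\sigma_s^2=\sigma V(\sigma)$. So the limit is the Bryant soliton times $\R^p$. In particular $R=(1+o(1))\mu^2/\alpha$ on the tip.

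Let $\sigma_3$ be a large constant, and let $x\in\Omega$ have $\sigma(x)\ge\sigma_3$. Follow $-\nu$ from $x$ to a point $x'$ of the tip. The function $u$ decreases on the way, and $\alpha$ is nearly constant after $\sigma$ reaches $\sigma_3$. Thus $\alpha(x')\le2u(x)/\sigma_3$, which gives $R(x')\ge c\sigma_3|\Rm|(x)$. The curvature is bounded on $\{u_0\ge u_*/2\}$.

So the maxima of $R$ and of $|\Rm|$ are attained where $\sigma\le\sigma_3$. By the convergence just proved they are comparable, and the maximum of $R$ is attained where $\sigma\to0$. There $\hu=(1+o(1))\mu t$, and Lemma \ref{world} provides $z_t$. These estimates are uniform in $m$, so they pass to $g(t)$.
\end{proof}

If $g_0$ is invariant, every step above is equivariant. The limit is then invariant, and its warping function has bounded $|\nabla u|^2/u$ by (C2) and \eqref{hsmall}.

\section{A perturbation with no symmetric evolution}\label{nonex}
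\begin{proof}[Proof of Theorem \ref{sharp}]
\emph{The metric.} Put $A=3e^{25}$ and choose $x_0$ with $\cosh(x_0/2)>A$. There is a smooth function $f$, equal to $x$ for large $|x|$, such that for both signs
\begin{equation}\label{f}
A-\cosh(x\mp x_0)\le f(x)\le\cosh x-A .
\end{equation}
The metric $ds^2+s^3g_{S^q}$ is a pinch with $v_0=9s$. Put $s_k=2^{-k}$ and $\varsigma_k=3\sqrt{s_k}$, and let
\[
h_1=\sum_{k\ge k_0}\varsigma_ks_k^3\,\big(f(x_k)-x_k\big)\,g_{S^q},\qquad x_k=(s-s_k)s_k^{-3/2}.
\]
Then $|h_1|_j=O(\sqrt{v_0})$ for every $j$. Close up the other end smoothly.

Suppose there is a flow as in the statement, with $v\le v_1$. Fix a large $k$, write $\varsigma=\varsigma_k$, and rescale by $s_k^{-3}$. Then $u\le C\varsigma^{-6}$ everywhere. Restart the clock at a very small positive time. The flow is now smooth on $S^{q+1}\times[0,1/\mu]$.

Let $S$ solve the heat equation, with initial value the signed distance from the sphere $s=s_k$, truncated at $\pm\frac12\varsigma^{-1/2}$. Then $|\nabla S|\le1$ for all time. Initially, wherever $S$ is not truncated,
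\begin{equation}\label{start}
u=1+\varsigma f(S)+O(\varsigma^2(1+S^2)),\qquad v\le C\varsigma^2 .
\end{equation}
Where $S$ is truncated, $\cosh S$ exceeds every fixed power of $1/\varsigma$. So the initial inequalities used below hold trivially there.

\emph{A gradient estimate.} Let $\zeta$ be a bounded, smooth, nondecreasing function on $[0,\infty)$. We require $\zeta=0$ near $0$, $v\zeta'\le\frac16$, and $\zeta\ge4v_1$ for $v\ge\frac1{12}$. Put $\psi=\frac32v+\zeta(v)$ and
\[
Z=\log u+\int^v\frac{dv}\psi,\qquad\text{so that}\quad e^Z\approx uv^{2/3}.
\]
Substitute $\nabla v=\psi(\nabla Z-\nabla u/u)$ in \eqref{veq}, with $P=0$. This gives
\[
\square Z\le\frac1u\Big(-\mu\Big(1-\frac v\psi\Big)+v-\frac\psi2+v\psi'\Big)+Cu^{-1/2}|\nabla Z|+C|\nabla Z|^2 .
\]
The bracket is at most $-\frac\mu3+\frac74v-\frac\zeta2+v\zeta'\le-\frac13$. Hence $\square Z\le C|\nabla Z|^2$. Comparing $Z$ with $\log(C\varsigma^{4/3}\cosh S)+Ct$, we find
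\begin{equation}\label{grad}
uv^{2/3}\le C\varsigma^{4/3}\cosh S .
\end{equation}

\emph{The neck dies.} We have $\square\hu=-v\le0$ and $\square(e^t\cosh S)\ge0$. By \eqref{f} and \eqref{start},
\[
\hu\le1+\varsigma(2e^t\cosh S-A).
\]
At $t=1/\mu$ this says $0\le u\le\varsigma(2e^t\cosh S-A)$. So $S$ has no zero at that time.

\emph{The bumps survive.} Put $\kappa=\varsigma^{7/6}$. Where $\cosh S\le\varsigma^{-1/6}$, estimate \eqref{grad} and $v\le v_1$ give $v\le C\kappa/(u+\kappa)$. Also $\square(-\log(u+\kappa))\ge\mu/(u+\kappa)$. So
\[
\tilde u=\hu-C\kappa\log(u+\kappa)
\]
is a supersolution of the heat equation there, and $\tilde u=\hu+o(\varsigma)$ everywhere. The functions
\[
\underline u_\pm=1+\varsigma\big(A-2e^{49t}\cosh7(S\mp x_0)\big)
\]
are subsolutions. They are less than $-1$ where $\cosh S\ge\varsigma^{-1/6}$, and they lie below $\tilde u$ initially. Hence $\tilde u\ge\underline u_\pm$ for $t\le1/\mu$.

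At either pole $u=0$, so $\tilde u\le1+o(\varsigma)$. Since $A-2e^{49t}\ge e^{25}$, the value of $S$ at a pole is never $\pm x_0$. Thus at time $1/\mu$ we still have $S<-x_0$ at one pole and $S>x_0$ at the other. So $S$ has a zero at that time, a contradiction.
\end{proof}

\appendix
\section{Equations for warped products}\label{eqs}
Under Ricci flow of $g_B+ug_{S^q}$,
\begin{equation}\label{ueq}
\square\log u=-\mu/u,\qquad \square u=-\mu-v,\qquad \partial_tu=-2u\big((q-1)L+\tr K\big).
\end{equation}
Differentiating $v=4|\nabla\sqrt u|^2$ gives $K(\nu,\cdot)=-dv/(4\sqrt{uv})$. Bochner's formula for $\sqrt u$ then gives
\begin{equation}\label{veq}
\square v=\frac\mu uv\Big(1-\frac v4\Big)-\frac{\ip{\nabla u}{\nabla v}}u-\frac{|\nabla v|^2+|P\nabla v|^2}{2v}-8u|K(P\cdot,P\cdot)|^2 .
\end{equation}
For an invariant function $f$ we have $\ip{\nabla u}{\nabla f}/u=2\nabla^2f(e,e)$. The projection $P$ is parallel in vertical directions. Differentiating $P\nabla u=0$ horizontally gives
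\begin{equation}\label{dP}
|\nabla P|\le C\sqrt{u/v}\;|K(P\cdot,\cdot)| .
\end{equation}

\subsection{The evolution of $b$}
Put $\Phi(\xi)=V(e^\xi)$, so that $v=\Phi(\log u-b)$. When $|\beta|\le1$ we have $-\Phi'\approx uv/r^2$. Moreover
\begin{equation}\label{Knu}
K(\nu,\cdot)=-\frac{\Phi'}{4u}\,\nu+\frac{\Phi'}{4\sqrt{uv}}\,\nabla b .
\end{equation}
Substitute $v=\Phi(\log u-b)$ in \eqref{veq}. The terms containing neither $K$ nor a derivative of $b$ cancel, because $b$ is constant on the Bryant soliton. What remains is
\[
\square b=y\frac{\ip{\nabla u}{\nabla b}}u-\Big(\frac{\Phi''}{\Phi'}-\frac{\Phi'}{2\Phi}\Big)|\nabla b|^2+\frac{\Phi'}{2\Phi}|P\nabla b|^2+\frac{8u}{\Phi'}|K(P\cdot,P\cdot)|^2,
\]
where $y=2\Phi''/\Phi'-\Phi'/\Phi-1$. As a function of $e^\xi$, the coefficient $y$ is smooth on $[0,\infty)$, equals $1$ at $0$, and tends to $-2$ at infinity. The ratios $\Phi''/\Phi'$ and $\Phi'/\Phi$ are bounded, and so is $dy/d\xi$. Hence
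\begin{equation}\label{beq}
|\square b-2y\nabla^2b(e,e)|\le C\big(|\nabla b|^2+r^2v^{-1}|K(P\cdot,P\cdot)|^2\big).
\end{equation}

\subsection{The evolution of the curvature}
We start from Hamilton's equation
\begin{equation}\label{rm}
\square R_{ijkl}=R_{ijmn}R_{klmn}+2R_{imkn}R_{jmln}-2R_{imln}R_{jmkn}.
\end{equation}
A vertical covariant derivative of an invariant tensor is algebraic, of the form $\nabla\log u*(\cdot)$. Let $\square_B=\nabla_t-\Delta_B-\frac q2\nabla_{\nabla\log u}$, acting on tensors on $B$. On invariant functions it agrees with $\square$. Taking components in \eqref{rm},
\begin{equation}\label{full}
\begin{aligned}
\square_BK&=\mu LK+2K^2+2\Rm_B[K]+\nabla\log u*\nabla\log u*\Rm,\\
\square_B\Rm_B&=\Rm_B*\Rm_B+K*K+\nabla\log u*\nabla\log u*\Rm .
\end{aligned}
\end{equation}
Since $L\le1/u$ and $|\nabla\log u|^2=v/u$, it follows that
\begin{equation}\label{Keq}
\begin{aligned}
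\square|K|&\le\big(\mu/u+C|K|+C|\Rm_B|\big)|K|+Cvu^{-1}|\Rm|,\\
\square|\Rm_B|&\le C\big(|\Rm_B|^2+|K|^2+vu^{-1}|\Rm|\big).
\end{aligned}
\end{equation}

\section{Calculations on the Bryant soliton}
\begin{lemma}\label{ode}
Let $k$ be continuous on $[0,\infty)$, with $k(0)>0$ and $k\to\mu$ at infinity. For each $\gamma>0$ there is a smooth $G>0$, equal to a multiple of $\sigma^{-\gamma}$ for large $\sigma$, such that
\[
-(\sigma VG''+kG')\ge cG/(1+\sigma).
\]
\end{lemma}
\begin{proof}
We look for $G'=-\exp\int\omega$ with $\sigma V\omega+k\ge c$. Since $\sigma V$ is bounded, this inequality holds beyond some $\sigma'$ whenever $\omega\ge-(1+\gamma)/\sigma$. On $[0,\sigma']$ it holds when $\omega$ is a large constant, because $k>0$ near $0$ and $\sigma V>0$ elsewhere. Join this constant to $-(1+\gamma)/\sigma$ on $[\sigma',2\sigma']$, and set $G=\int_\sigma^\infty|G'|$. Then $|G'|\approx G/(1+\sigma)$.
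\end{proof}

\begin{lemma}\label{super}
There is a smooth $G\approx(1+\sigma)^{-3/2}$, satisfying the derivative bounds of Lemma \ref{weights}, such that $\sigma G'/G=-\frac32+O(\sigma^{-1})$ and
\[
-(\mu+V)G'-\sigma VG''\ge\Big(2\Lambda_\Bry+\frac c{1+\sigma}\Big)G .
\]
\end{lemma}
\begin{proof}
We first check the Anderson--Chow inequality $|\Rc|^2\ge\Lambda_\Bry R$ on the soliton; compare \cite{AC} and \cite[\S5]{C}. On invariant symmetric tensors, $\Rm$ acts by the matrix
\[
\begin{pmatrix}0&\sqrt q\,K\\ \sqrt q\,K&(q-1)L\end{pmatrix}.
\]
Its other eigenvalues are $-K$ and $-L$, which are negative. So the eigenvalues of the matrix are $\Lambda_\Bry>0$ and some $\Lambda_-<0$. Let $g_-$ be the component of $g$ in the $\Lambda_-$-eigenspace. Since $\Rc=\Rm[g]$,
\[
|\Rc|^2-\Lambda_\Bry R=\Lambda_-(\Lambda_--\Lambda_\Bry)|g_-|^2\ge0 .
\]
Hence $\square R=2|\Rc|^2\ge2\Lambda_\Bry R$.

On the soliton, $\square G(\sigma)=-(\mu+V)G'-\sigma VG''$, and $R=q(q-1)\sigma^{-1}+O(\sigma^{-2})$. Apply Lemma \ref{ode} with $\gamma=\frac12$ and $k=\mu+V+2\sigma VR'/R$ to get a function $G_1$. Then $G=RG_1$ satisfies
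\[
\square G=G_1\square R-R(\sigma VG_1''+kG_1'),
\]
and the claim follows.
\end{proof}

\end{document}
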